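\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\PConf}{\mathrm{PConf}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Push}{\mathrm{Push}}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\hS}{\widehat\Sigma}

\title{Section problems over infinite covers of configuration spaces of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In what ways can one more point be added continuously to $n$ distinct points on a surface $S$? Chen showed that on the plane ($n>3$) and on the sphere ($n>4$) the new point must, up to homotopy, stay near an old point or near infinity. We allow the new point to be multivalued, with possibly infinitely many values. That is, we study sections over a covering $X\to\PConf_n(S)$. We prove the following.

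1. Let $S$ be any connected surface, orientable or not, of finite or infinite type. Let $n\ge4$ and $(S,n)\ne(S^2,4)$. If $X$ has finite monodromy around the two diagonals $x_1=x_2$ and $x_3=x_4$, then every section over $X$ adds a point near some $x_k$ or at infinity. We list all the homotopy classes.

2. On orientable surfaces of finite type this is optimal: finite monodromy around a set of diagonals forces the conclusion only if two of these diagonals involve four distinct points.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected surface without boundary, and let $\PConf_n(S)$ be the space of ordered $n$-tuples of distinct points of $S$. Forgetting the point $x_0$ defines a fiber bundle $f_n(S):\PConf_{n+1}(S)\to\PConf_n(S)$. A section of $f_n(S)$ is a continuous rule that adds a point to each configuration. There are two evident rules: ``adding a point near $x_k$'' along a vector field, and ``adding a point at infinity'' when $S$ is open. We call a section \emph{standard} if it is homotopic to one of these; see Section \ref{constr} for the definitions.

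Chen \cite[Theorem 1.1]{Chen} proved that every section is standard for $S=\mathbb R^2$ and $n>3$, and for $S=S^2$ and $n>4$. She also reproved the theorem of Gon\c calves and Guaschi \cite{GG1} that there is no section when $S$ is closed and orientable of genus $g>1$ and $n>1$.

In this paper we ask how much of this rigidity survives when the new point is multivalued. Let $X\to\PConf_n(S)$ be a connected covering, given by a subgroup $\Gamma$ of the pure braid group $PB_n(S)$. A \emph{section over $X$} is a section of the pullback of $f_n(S)$ to $X$. Let $A_{ij}\in PB_n(S)$ be a small loop around the diagonal $x_i=x_j$. We say that $X$ has \emph{finite monodromy} around this diagonal if $\Gamma$ contains a nonzero power of every conjugate of $A_{ij}$. No bound on the exponents is required. A \emph{puncture} of a surface is an end with a neighborhood homeomorphic to $S^1\times[0,\infty)$.

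\begin{thm}[\bf Classification of sections]\label{main}
Let $S$ be any connected surface without boundary, let $n\ge4$, and suppose that $(S,n)\neq(S^2,4)$. Let $X\to\PConf_n(S)$ be a connected covering with finite monodromy around the diagonals $x_1=x_2$ and $x_3=x_4$. Then every section over $X$ is standard. More precisely, the set of homotopy classes of sections is the disjoint union of the following sets:
\begin{enumerate}
\item for each $1\le k\le n$, the homotopy classes of nowhere zero sections of $x_k^*TS\to X$;
\item for each puncture of $S$, a copy of $H^1(X;\Z)$;
\item the proper homotopy classes of proper rays in $S$ that converge to an end which is not a puncture.
\end{enumerate}
\end{thm}

Finite covers satisfy the hypothesis, but the point of the theorem is that $\Gamma$ may be much smaller. For instance, it applies to the normal closure of $A_{12}^m$ and $A_{34}^m$ for any $m\geq 1$, and to every subgroup containing this one. The next theorem shows that the range of $n$ and the choice of diagonals are both optimal.

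\begin{thm}[\bf Sharpness]\label{sharp}
Let $S$ be orientable of finite type. Let $n\ge3$, with $n\ge4$ if $S=S^2$. Let $\mathcal D$ be a set of diagonals, any two of which share an index. Then some regular covering of $\PConf_n(S)$ has finite monodromy around every diagonal in $\mathcal D$ and admits a section that is not standard. For $(S,n)=(S^2,4)$, the trivial covering admits such a section.
\end{thm}

Here are two consequences of Theorem \ref{main}.

\begin{cor}[\bf Closed surfaces and surfaces of infinite type]\label{cor}
Let $n\ge 4$.
\begin{enumerate}
\item Let $S$ be closed and orientable of genus $g>1$, and let $X$ be the universal abelian cover of $\PConf_n(S)$. Then sections over $X$ exist, each adds a point near some $x_k$, and their homotopy classes form $n$ copies of $H^1(X;\Z)$.
\item If $S$ has infinite type, then $f_n(S)$ has continuum many homotopy classes of sections, all of them standard.
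\end{enumerate}
\end{cor}

\begin{rmk}
For the trivial covering, Theorem \ref{main} contains Chen's classifications for the plane and the sphere in their full ranges. It also covers the torus with $n\ge4$; the torus is not treated in \cite{Chen}. It does not contain the nonexistence theorem of \cite{GG1} for $n=2,3$. We prove Theorem \ref{sharp} only for orientable surfaces of finite type.
\end{rmk}

The standard sections go back to McDuff \cite{McD} and to Berrick, Cohen, Wong and Wu \cite{BCWW}. The existence of sections on closed nonorientable surfaces is studied in \cite{GG2}, and the problem of adding several points in \cite{CS1,GGP,Mak}. For finite-index subgroups, Chen and Salter \cite{CS2}, following an outline of Mess, proved that the Birman exact sequence of a closed surface of genus at least $4$ does not virtually split. Luo and Watanabe \cite{LW} classified the profinite sections of the universal pointed curve of genus at least $3$.

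From \cite{Chen} and \cite{CS2} we take the idea of locating the new point by lifting Dehn twists and using their centralizers. The proof in \cite{Chen} then uses the lantern relation, and the proof in \cite{CS2} uses an Euler class and the transfer. Neither tool is available for our groups $\Gamma$. We use only the commutation and conjugation relations between powers of twists, which are the relations in Dahmani's presentation \cite{Dah}. The main new step is a bound on the speed at which the new point can cross curves, together with the observation that these relations force it to move at the maximal speed.

\para{The structure of the paper}
\begin{itemize}
\item Section 2 constructs the standard sections and recalls our main tool, the trees dual to curves.
\item Section 3 deduces Theorem \ref{main} and Corollary \ref{cor} from a fixed point statement, Theorem \ref{fix}.
\item Section 4, the heart of the paper, proves Theorem \ref{fix}.
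\item Section 5 proves Theorem \ref{sharp}.
\item Section 6 poses two questions.
\end{itemize}

\section{The constructions and background on dual trees}

Let $E\to X$ be the pullback of $f_n(S)$, and write $x_1,\dots,x_n:X\to S$ for the coordinates. A section over $X$ is a map $x_0:X\to S$ that differs from every $x_i$ at every point. All homotopies are through sections.

\subsection{Constructing sections}\label{constr}
Fix a complete Riemannian metric on $S$.

\para{Adding a point near $x_k$}
Let $C_k\to X$ be the circle bundle of unit tangent vectors at $x_k$. For a small enough continuous function $\epsilon>0$ on $X$, the map $v\mapsto\exp_{x_k}(\epsilon v)$ embeds $C_k$ fiberwise in $E$. So every section of $C_k$ gives a section over $X$.

\para{Adding a point at infinity}
Let $\rho:[0,\infty)\to S$ be a proper ray. Choose a continuous function $r$ on $X$ so large that $\rho([r,\infty))$ misses $x_1,\dots,x_n$, and put $x_0=\rho(r)$. At a puncture $p$ with neighborhood $S^1\times[0,\infty)$, the new point may also wind. For a large enough continuous $r$, the circles $S^1\times\{r\}$ form a subbundle $C_p\cong X\times S^1$ of $E$, and every section of $C_p$ gives a section over $X$.

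\subsection{Background}
From now on $x_1,\dots,x_n$ also denotes the base configuration. Let $\Sigma=S\setminus\{x_1,\dots,x_n\}$ and $F=\pi_1(\Sigma)$. Give $\Sigma$ a complete hyperbolic metric with cusps at the $x_i$, and let $\tS$ be its universal cover. By a \emph{lift} of a connected subset of $\Sigma$ we mean a component of its preimage in $\tS$.

A braid is represented by a homeomorphism of $\Sigma$ with support in a compact subset of $S$. Since $F$ has trivial center, $\pi_1(E)$ is the group of pairs consisting of some $g\in\Gamma$ and a lift of $g$ to $\tS$, up to isotopy; compare \cite[Chapters 4 and 9]{FM}. Since $\Sigma$ is aspherical, homotopy classes of sections over $X$ correspond to $F$-conjugacy classes of splittings $s$ of
\[
1\to F\to\pi_1(E)\to\Gamma\to1 .
\]

Let $C$ be a finite union of disjoint essential two-sided curves, or of arcs between the $x_i$ with disjoint interiors. The lifts of the components of $\Sigma\setminus C$ are the \emph{regions} of $C$. They are the vertices of the \emph{dual tree} $\T(C)$, whose edges are the lifts of the curves or arcs of $C$. Regions depend only on isotopy classes. When we compare regions of different curves, we put the curves in minimal position. Two regions then have connected intersection, as one sees from geodesic representatives. We use standard facts about trees \cite{Serre}, in particular Helly's property: finitely many pairwise intersecting subtrees have a common vertex.

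A \emph{basic curve} is the boundary $c$ of a disk $D_c\subset S$ that contains exactly two of the $x_i$. The conjugates of the braids $A_{ij}^{\pm1}$ are the Dehn twists $T_c^{\pm1}$ about basic curves around $x_i$ and $x_j$.

\begin{lem}\label{twist}
Let $C$ be a union of disjoint basic curves whose complementary components have nonabelian fundamental groups. Let $f$ be a lift of $\prod_{c\subset C}T_c^{k_c}$. On each region $v$ that it preserves, $f$ acts up to isotopy as a deck transformation $\omega_v\in\Stab_F(v)$.
\begin{enumerate}
\item If $\omega_v\ne1$, then $f$ fixes at most one edge at $v$. It fixes one exactly when $\omega_v$ lies in an edge group.
\item If $f$ fixes an edge $vw$ over a curve $c$ with $k_c\neq0$, then $\omega_v\ne\omega_w$. So $f$ does not fix a second edge at both $v$ and $w$.
\item If $C=c$, $k_c\ne0$, and $f$ commutes with $\omega\in F$, then $\omega$ fixes a vertex of $\T(c)$.
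\end{enumerate}
\end{lem}

\begin{proof}
The edge groups at $v$ are maximal cyclic subgroups, and distinct ones intersect trivially. This gives (1). In (2), $\omega_v^{-1}\omega_w$ is the $k_c$-th power of a generator of the edge group. In (3), if $\omega$ had an axis, then some $f^p\omega^q$ with $p\ne0$ would fix it pointwise, contrary to (2).
\end{proof}

\begin{prop}[{\cite[Theorems 4.1 and 7.1]{KLS}}]\label{KLS}
Let $Y$ be a sphere with at least four punctures, let $z\in Y$, and let $\delta$ be an essential nonperipheral simple closed curve in $Y$. The isotopy classes of curves in $Y\setminus z$ that are isotopic to $\delta$ in $Y$, joined by an edge when they are disjoint, form a tree. This tree, with $\pi_1(Y,z)$ acting by point-pushing, is equivariantly isomorphic to the tree dual to $\delta$. The stabilizer of a curve is the fundamental group of its side containing $z$.
\end{prop}

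Finally we define points at infinity of $\tS$. Exhaust $\Sigma$ by compact connected subsurfaces $L_j\subset\operatorname{int}L_{j+1}$ with nonabelian fundamental groups and no relatively compact complementary components. An \emph{ideal point} is a nested sequence $O_1\supset O_2\supset\cdots$, where $O_j$ is a lift of a component of $\Sigma\setminus L_j$. It lies over an end of $\Sigma$, and we say that it \emph{lies in} a subset of $\tS$ if $O_j$ does for large $j$. The notion does not depend on the exhaustion, and $\pi_1(E)$ acts on the set of ideal points.

\begin{lem}\label{ideal}
The $F$-orbits of ideal points correspond to the proper homotopy classes of proper rays in $\Sigma$. Over a puncture of $\Sigma$ there is one orbit, and the stabilizers in $F$ are the peripheral cyclic subgroups. Over any other end, the stabilizers in $F$ are trivial.
\end{lem}

\begin{proof}
A lifted proper ray determines an ideal point, and every ideal point arises this way. The $O_j$ are simply connected, so two rays that determine the same ideal point are properly homotopic. Conversely, proper homotopies lift. The statement about punctures is clear.

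Suppose that $1\neq\omega\in F$ fixes an ideal point. For large $j$ it preserves a lift of $L_j$ as well as $O_j$, so it preserves a boundary line of $O_j$. These lines cover disjoint two-sided curves with conjugate powers, which are therefore isotopic. The annuli between consecutive ones form a neighborhood of the end, so the end is a puncture.
\end{proof}

\section{An algebraic result and how it implies Theorem \ref{main}}

\begin{thm}\label{fix}
Under the hypotheses of Theorem \ref{main}, let $s:\Gamma\to\pi_1(E)$ be a splitting. Then $s(\Gamma)$ fixes exactly one ideal point.
\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{main} assuming Theorem \ref{fix}]
A conjugacy class of splittings amounts to an $F$-orbit of ideal points $\xi$, together with a $\Stab_F(\xi)$-conjugacy class of splittings that fix $\xi$. The ends of $\Sigma$ are the $x_k$ and the ends of $S$.

\para{Case 1: $\xi$ lies over $x_k$ or over a puncture $p$ of $S$}
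Let $C$ be the circle bundle $C_k$ or $C_p$. After conjugation by $F$, the subgroup $\pi_1(C)$ of $\pi_1(E)$ fixes $\xi$. It maps onto $\Gamma$ and meets $F$ in $\Stab_F(\xi)$, so it is the full stabilizer of $\xi$. The classes in question are thus the homotopy classes of sections of $C$. These are the sets (1) and (2).

\para{Case 2: $\xi$ lies over another end}
Here $\Stab_F(\xi)=1$, so at most one splitting fixes $\xi$. Let $\rho$ be a ray with a lift that determines $\xi$. Adding a point along $\rho$ sends each braid to the lift that is the identity on a tail of the lifted ray. This splitting fixes $\xi$. The proper homotopy class of a ray depends only on its tail, so it is the same in $S$ as in $\Sigma$. By Lemma \ref{ideal} we obtain the set (3).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
(1) In positive genus the $A_{ij}$ are commutators, so Theorem \ref{main} applies. The surface $S$ has no ends. Each $x_k:X\to S$ lifts to the universal abelian cover of $S$, which is open and orientable. Hence $x_k^*TS$ is trivial.

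(2) The surface $S$ has an end that is not a puncture. Let $(O_j)$ be an ideal point over it. The groups $\Stab_F(O_j)$ are nontrivial and have trivial intersection, so infinitely many inclusions between them are strict. There are therefore continuum many ideal points over this end. Since $F$ is countable, they form continuum many orbits.
\end{proof}

\section{The proof of Theorem \ref{fix}}

Put $Q=\{x_1,x_2,x_3,x_4\}$ and $N=S\setminus\{x_5,\dots,x_n\}$. Then $\Sigma=N\setminus Q$ and $N\ne S^2$. A \emph{$k$-disk} is a closed disk in $N$ that meets $Q$ in exactly $k$ points, all in its interior. Since $N\neq S^2$, the boundary of a $4$-disk is essential in $\Sigma$.

In this section all basic curves bound $2$-disks. The disk $D_c$ is a regular neighborhood of an arc $\bar c$ joining its two points of $Q$. We call $c$ \emph{admissible} if these points are $\{x_1,x_2\}$ or $\{x_3,x_4\}$. For each admissible $c$, choose a nonzero power $t_c\in\Gamma$ of the braid $T_c$.

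The proof has three steps. First we use $s(t_c)$ to assign a region $R_c$ to each admissible curve; it records where the new point lies relative to $c$. Next we show that these regions come from a standard section inside each $4$-disk. Finally we pass from $4$-disks to the whole surface.

\subsection{Step 1: the position of the new point}
Let $a$ be an admissible curve in a $4$-disk $W$. Given an admissible curve $b\subset W\setminus D_a$, there is another one, $b^*$, such that the arcs of $b$ and $b^*$ bound a bigon in $W$ containing $D_a$. The components of $\Sigma\setminus(D_a\cup b\cup b^*)$ are then
\begin{equation}\label{pieces}
\parbox{0.8\textwidth}{an annulus adjacent to $a$, two disks, two once-punctured disks inside $D_b$, and a regular neighborhood of $\Sigma\setminus W$.}
\end{equation}

\begin{lem}
The element $s(t_a)$ fixes a vertex of $\T(a)$.
\end{lem}

\begin{proof}
Otherwise it has an axis. This axis passes through a region covering $\Sigma\setminus D_a$, entering and leaving through distinct lifts $\ell,\ell'$ of $a$. Since $s(t_b)$ commutes with $s(t_a)$, some $s(t_b)^ps(t_a)^q$ with $p\ne0$ fixes the axis pointwise. This element fixes the segment from $\ell$ to $\ell'$ in $\T(a\cup b)$. By Lemma \ref{twist}(2), no lift of $b$ separates $\ell$ from $\ell'$. The same holds for $b^*$. So the common perpendicular of $\ell$ and $\ell'$ projects to an essential arc from $a$ to $a$ inside the annulus of \eqref{pieces}. This is impossible.
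\end{proof}

By Lemma \ref{twist}, the fixed set of $s(t_a)$ in $\T(a)$ is a single vertex, a single edge, or the star of a vertex $v$ with $\omega_v=1$. It does not change when $t_a$ is replaced by a nonzero power.

\begin{defn}[\bf Position]\label{pos}
In these three cases, the \emph{position} $R_a$ is respectively the fixed vertex, the endpoint of the fixed edge that covers $D_a\setminus Q$, or the center $v$. We call $a$ \emph{occupied} if $R_a$ covers $D_a\setminus Q$.
\end{defn}

For $g\in\Gamma$, the elements $gt_ag^{-1}$ and $t_{g(a)}$ have a common nonzero power. Hence
\begin{equation}\label{equiv}
s(g)R_a=R_{g(a)} .
\end{equation}

\begin{lem}\label{compat}
If $a$ and $b$ are distinct disjoint admissible curves, then $R_a\cap R_b\neq\emptyset$. In particular, if $a$ is occupied, then $b$ is not, and $R_a\subset R_b$.
\end{lem}

\begin{proof}
The regions of $a\cup b$ inside $R_a$ and those inside $R_b$ form two subtrees of $\T(a\cup b)$. Both are invariant under $s(t_a)$. If they are disjoint, then $s(t_a)$ fixes the segment joining them, which begins with a lift of $a$ and ends with a lift of $b$. So $s(t_a)$ fixes two edges at the second vertex $w$ of the segment, and acts trivially on $w$. It therefore acts trivially on the region of $a$ containing $w$. That region is then $R_a$, whereas $w\not\subset R_a$.
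\end{proof}

\subsection{Step 2: four points in a disk}
Let $D$ be a $3$-disk or a $4$-disk. A \emph{$D$-anchor} is a lift of $\Sigma\setminus D$, or a lift of a small punctured disk about a point of $Q\cap D$. We call the second kind a \emph{cusp}, and identify it with its ideal point. A $D$-anchor lies in exactly one region of each basic curve in $D$. The goal of this step is the following.

\begin{prop}\label{local}
For each $4$-disk $W$ there is a unique $W$-anchor $A_W$ that lies in $R_c$ for every admissible curve $c\subset W$.
\end{prop}

Fix $W$ and orient it. Collapsing $N\setminus\operatorname{int}W$ to a point $\infty$ turns $\Sigma$ into a four-punctured sphere $Z$. This gives a surjection $\kappa:F\to\pi_1(Z)$ that kills $\pi_1(\Sigma\setminus W)$. Conversely, we picture $\Sigma$ as $Z$ with a copy of $\Sigma\setminus W$, called the \emph{hole}, inserted at $\infty$. A \emph{slope} is an isotopy class of simple closed curves in $Z$ separating $\{x_1,x_2\}$ from $\{x_3,x_4\}$. By Proposition \ref{KLS}, the admissible curves in $W$ of a given slope $\gamma$ are the vertices of a tree $\C_\gamma$.

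A \emph{triangle} is a disk in $N$ bounded by three arcs, with three distinct vertices in $Q$ and no other point of $Q$.

\begin{lem}\label{det}
A $D$-anchor $A$ is determined by the regions that contain it for any one of the following families of curves:
\begin{enumerate}
\item the curves of one slope, when $D=W$;
\item the admissible curves in $D$, when $D$ is a $3$-disk;
\item the basic curves of two sides of a triangle in $D$, when $D$ is a $3$-disk.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to find two curves in the family such that the component of their complement lying under $A$ is a once-punctured disk or a regular neighborhood of $\Sigma\setminus D$. A lift of such a component contains only one anchor. In (3), take the two given curves. In (1) and (2), take two curves whose arcs bound a bigon around the remaining points of $Q\cap D$. In (1), if $A$ is a cusp, choose the arcs to end at its point of $Q$.
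\end{proof}

An edge $e=\{a,b\}$ of $\C_\gamma$ consists of the two push-offs of a representative of $\gamma$ through $\infty$. By Proposition \ref{KLS} it corresponds to a lift of $\gamma$ to the universal cover of $Z$. Put $R_e=R_a\cap R_b$, and call $e$ \emph{free} if neither $a$ nor $b$ is occupied.

Fix two slopes $\gamma,\delta$ with geometric intersection number $i(\gamma,\delta)=4$, in minimal position. They cut $Z$ into four once-punctured bigons and two quadrilaterals. Each slope has a $\{x_1,x_2\}$-side and a $\{x_3,x_4\}$-side. The bigons lie on like sides of $\gamma$ and $\delta$. The quadrilaterals lie on unlike sides, one for each of the two choices. An edge of $\C_\gamma$ \emph{crosses} an edge of $\C_\delta$ if the corresponding lifts cross. Since $\gamma$ and $\delta$ fill $Z$, the union of all these lifts is connected.

Let $e=\{a,b\}$ be an edge of $\C_\gamma$. Draw $\gamma$ through $\infty$, and slide $\infty$ along $\gamma$. After $\infty$ has passed $j$ points of $\gamma\cap\delta$, the curve $\delta$ represents a vertex $c_j$ of $\C_\delta$. The $c_j$, for $j\in\Z$, form a geodesic, and its edges $e_j=\{c_j,c_{j+1}\}$ are exactly those that cross $e$. Pushing $\infty$ once around $\gamma$ acts on curves as $T_aT_b^{-1}$, for a suitable direction of sliding. So $c_{j+4}=T_aT_b^{-1}(c_j)$.

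Choose $\tau=s(t_a^pt_b^q)$ lifting $(T_aT_b^{-1})^k$ for some $k>0$, and write $R_j=R_{c_j}$. By \eqref{equiv} and Lemma \ref{compat},
\begin{equation}\label{period}
\tau R_e=R_e,\qquad \tau R_j=R_{j+4k},\qquad R_j\cap R_{j+1}\ne\emptyset .
\end{equation}
The next two lemmas also hold with $\gamma$ and $\delta$ exchanged.

\begin{lem}[\bf Free edges]\label{free}
Suppose that $e$ is free. Then every $e_j$ is free, and $R_e\cap R_{e_j}\ne\emptyset$. If some $R_e\cap R_j$ contains a lift $O$ of $\Sigma\setminus W$, then every $R_j$ contains $O$.
\end{lem}

\begin{proof}
\emph{(a) A cover on which $\tau$ acts.}
The element $s(t_a)$ acts on $R_a$ as a deck transformation $\omega_a$, which preserves $R_e$. It commutes with $s(t_b)$ and $s(t_{b^*})$, hence so does $\omega_a$. Suppose that $\omega_a\neq1$. By Lemma \ref{twist}(3), $\omega_a$ preserves a lift in $R_a$ of one of the components \eqref{pieces}. This component is not the annulus, since otherwise $\omega_a$ lies in an edge group and $a$ is occupied. It is not a punctured disk, since $\omega_a$ preserves $R_e$. Hence $\kappa(\omega_a)=1$. The same holds for $b$. So $\tau$ acts on $R_e$ as an element of
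\[
H=\Stab_F(R_e)\cap\ker\kappa ,
\]
which is a normal subgroup of $\Stab_F(R_e)$.

Let $\hS=\tS/H$, and denote images in $\hS$ by hats. The surface $\widehat R_e$ is the infinite cyclic cover of $\Sigma\setminus(D_a\cup D_b)$. We picture it as a horizontal band covering an annular neighborhood of $\gamma$, with a copy of the hole at each lift of $\infty$, and with $\infty$ sliding to the right. The rest of $\hS$ consists of two half-planes, one attached to each side of the band. The map $\tau$ descends to $\hS$ and is the identity on the band.

\smallskip
\emph{(b) The new point moves at maximal speed.}
The lifts of $c_j$ that meet the band are separating lines, each crossing it once. They cut $\hS$ into \emph{strips}. Fix one copy of the hole in the band, and number the strips of $c_j$ from left to right so that this copy lies in strip $j$. The copies of the hole in the band then lie in the strips numbered $j+4\Z$. Let $p_j$ be the number of the strip containing $\widehat R_j$. Since $\tau$ is the identity on the band, \eqref{period} gives $p_{j+4k}=p_j+4k$.

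The curves $c_j$ and $c_{j+1}$ are two parallel copies of $\delta$, passing on either side of the hole. So their lines come in adjacent pairs, and the two numberings agree except between the two lines of a pair. Since $R_j$ meets $R_{j+1}$, we get $|p_{j+1}-p_j|\le1$. Therefore
\[
p_{j+1}=p_j+1\quad\text{for all }j,
\]
and $\widehat R_j\cap\widehat R_{j+1}$ lies between the two lines of a pair.

Let $P_j$ be the component of the complement of the preimage of $c_j$ in $\hS$ that meets the band in strip $p_j$. The side of $c_j$ facing $c_{j+1}$ is its outer side. So $P_j$ covers $\Sigma\setminus D_{c_j}$, and $p_j\equiv j\pmod2$.

\smallskip
\emph{(c) We claim that $\widehat R_j=P_j$.}
Take the picture in which $c_j=\delta$. Let $\beta$ be the arc in $Z$ joining the two punctures on the side of $\delta$ that contains $\infty$. It crosses $\gamma$ twice, in opposite directions, and we may put $\infty$ at one of these crossings. The arcs $\bar c_{j-1}$ and $\bar c_{j+1}$ are two parallel copies of $\beta$. The first passes to the right of the hole and the second to the left. Let $m^-$ and $m^+$ be their respective lifts that cross the band in strip $p_j$. These are separating lines contained in $P_j$.

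By (b), $\widehat R_{j-1}$ lies to the left of $m^-$, and $\widehat R_{j+1}$ lies to the right of $m^+$. Suppose that $\widehat R_j\neq P_j$. Then $\widehat R_j$ misses $m^\pm$ and meets both $\widehat R_{j\pm1}$. So it lies to the left of $m^-$ and to the right of $m^+$. There are two cases.
\begin{itemize}
\item If $p_j\equiv j+2\pmod 4$, we are at the crossing of $\beta$ and $\gamma$ away from the hole. There the order of the two copies is reversed, so $m^+$ lies to the right of $m^-$. There is then no room for $\widehat R_j$.
\item If $p_j\equiv j\pmod4$, then $m^+$ and $m^-$ bound a homeomorphic copy of the bigon between $\bar c_{j-1}$ and $\bar c_{j+1}$ that contains the hole. This bigon misses $c_j$, so its copy lies in $P_j$.
\end{itemize}
Both cases are contradictory, which proves the claim.

\smallskip
\emph{(d) Conclusion.}
By (c), each $c_j$ is unoccupied and each $R_j$ meets $R_e$. Helly's property in $\T(c_j\cup c_{j+1})$ gives $R_e\cap R_j\cap R_{j+1}\ne\emptyset$.

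The set $R_e\cap R_j$ contains a lift of $\Sigma\setminus W$ exactly when $p_j\equiv j\pmod 4$, and by (b) this condition does not depend on $j$. When it holds, the lift is unique, since the piece of $\Sigma$ covered by $R_e\cap R_j$ retracts onto the hole. Moreover, $R_e\cap R_j\cap R_{j+1}$ then maps onto the part of the band between a pair of lines that encloses a copy of the hole. So it contains a lift of $\Sigma\setminus W$, and the lifts for $j$ and $j+1$ agree.
\end{proof}

\begin{lem}[\bf Occupied edges]\label{occ}
Suppose that $a$ is occupied. Then no $e_j$ is free, and $R_e\cap R_{e_j}\ne\emptyset$ for all $j$.
\end{lem}

\begin{proof}
No $e_j$ is free, by Lemma \ref{free} with the slopes exchanged. By Lemma \ref{compat} we may index so that $c_j$ is occupied exactly for even $j$, and then $R_j\subset R_{j\pm1}$ for even $j$. We must show that $R_a$ meets $R_j$ for even $j$.

\smallskip
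\emph{(a) Each lift $O$ of $\Sigma\setminus W$ lies in at most one $R_j$.}
The group $\kappa(\Stab_F R_j)$ is the stabilizer of a vertex of $\C_\delta$. Vertex stabilizers are nonabelian and edge stabilizers are cyclic, so stabilizers of distinct vertices are never nested. The inclusions $R_j\subset R_{j\pm1}$ thus show that $G=\kappa(\Stab_FR_j)$ does not depend on $j$. Now take the base point in $O$. If $O\subset R_j$, then $G$ is the stabilizer of the vertex $c_j$, by Proposition \ref{KLS}. This determines $j$.

\smallskip
\emph{(b) The map $\tau$ preserves no lift $O$ of $\Sigma\setminus W$.}
Otherwise, with the base point in $O$, it induces conjugation by $\gamma^{\pm k}$ on $\pi_1(Z,\infty)$. By \eqref{period} it preserves $G$. So $\gamma^k$ normalizes a vertex stabilizer, and hence fixes a vertex of $\C_\delta$. But $\gamma$ translates along the geodesic $(c_j)$.

\smallskip
\emph{(c) The regions $R_a$ and $R_j$, for even $j$, lie in one lift of $W\setminus Q$.}
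Let $v$ and $v_j$ be the vertices of $\T(\partial W)$ that contain them. For odd $j$, every lift of $\Sigma\setminus W$ on the segment $[v_{j-1},v_{j+1}]$ lies in $R_j$. By (a), these segments have no edge in common, so their concatenation is a geodesic. Hence $d(v_0,\tau^mv_0)=m\,d(v_0,\tau v_0)$ for all $m\geq 1$. The left side is bounded, because $\tau$ fixes $v$. So all the $v_j$ coincide and are fixed by $\tau$. By (b), $\tau$ fixes no vertex other than $v$. Thus $v_j=v$.

\smallskip
\emph{(d) Reduction to an axis.}
Choose a point in $v$, and let $x_0\in W$ be its image. By Proposition \ref{KLS}, the regions $R_a,R_b,R_j$ correspond to curves $a',b',c_j'$ in $W\setminus(Q\cup x_0)$. The curves $a',b'$ are disjoint, and so are $c_j',c_{j+1}'$. The point $x_0$ lies inside $a'$, and inside $c_j'$ for even $j$. Regard all these as curves in $Z\setminus\{x_0,\infty\}$. On this surface $\tau$ defines the mapping class
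\[
(T_{a'}T_{b'}^{-1})^k\,\Push(\omega),
\]
where $\omega$ is a loop based at $x_0$ and lying inside $a'$.

Forget $\infty$. Then $a'$ and $b'$ become one curve $\gamma^+$ in $Z\setminus x_0$, and all the $c_j'$ become one curve $\delta^+$. The class $\tau$ becomes $\Push(\omega)$, which therefore fixes $\delta^+$. So $\omega$ can be homotoped off each of the filling curves $\gamma$ and $\delta$, and is trivial or peripheral in $Z$. Hence $\Push(\omega)$ is either trivial, or a power of the twist about a curve inside $a'$ that is disjoint from a representative of $\delta^+$.

Let $\C^+$ be the tree of Proposition \ref{KLS} for the surface $Z\setminus x_0$, the point $\infty$ and the curve $\delta^+$. Forgetting $x_0$ is a simplicial map $\C^+\to\C_\delta$ that takes $c_j'$ to $c_j$. So $(c_j')$ is a geodesic, and $\tau$ translates it by $4k$.

On the other hand, $T_{a'}T_{b'}^{-1}$ pushes $\infty$ around $\gamma^+$. It has translation length $i(\gamma^+,\delta^+)$ on $\C^+$. The vertices of its axis are obtained by putting $\delta^+$ in minimal position with $\gamma^+$ and placing $\infty$ on $\gamma^+$. The class $\Push(\omega)$ commutes with it and fixes a vertex, so it fixes this axis pointwise. Thus this axis is the axis of $\tau$, namely $(c_j')$, and $i(\gamma^+,\delta^+)=4$.

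So $a'$ and $c_j'$ have representatives that meet in four points. Since $i(a,c_j)=4$, they stay in minimal position when $x_0$ is forgotten. For these representatives, $R_a$ and $R_j$ both contain the chosen lift of $x_0$.
\end{proof}

By connectedness, either all the edges of $\C_\gamma$ and $\C_\delta$ are free or none is. In both cases, $R_e$ meets $R_{e'}$ whenever $e$ crosses $e'$.

Now put $\infty$ in the center of one of the two quadrilaterals, $q$. Then $\gamma$ and $\delta$ represent vertices $a\in\C_\gamma$ and $d\in\C_\delta$. Moving $\infty$ across the four sides of $q$, taken in cyclic order, gives neighbors $b_1,b_3$ of $a$ and $b_2,b_4$ of $d$. The edges $\{a,b_1\},\{d,b_2\},\{a,b_3\},\{d,b_4\}$ cross cyclically.

\begin{lem}[\bf The quadrilateral]\label{quad}
If $a$ and $d$ are unoccupied, then $R_a\cap R_d$ contains a lift $O$ of $\Sigma\setminus W$, and $O\subset R_{b_i}$ for some $i$.
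\end{lem}

\begin{proof}
The set $V=R_a\cap R_d$ is nonempty, so it is a lift of $q$ with the hole inserted. It contains a unique lift $O$ of $\Sigma\setminus W$. The curve $b_i$ is a parallel copy of $a$ or $d$ whose strand along side $i$ has been slid past the hole. We may draw it so that it meets $q$ in two arcs, both inside a thin collar of the side opposite to side $i$.

Suppose that no $R_{b_i}$ contains $O$. Then each $R_{b_i}\cap V$ lies in one lift of the corresponding collar. Cyclically consecutive ones among these four sets intersect, since the four edges cross cyclically. So a loop that runs once around the four collars lifts to a closed loop in $\tS$. But this loop is isotopic to $\partial W$, which is essential.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{local}]
We first find an anchor that works for all curves of the slopes $\gamma$ and $\delta$.

\para{Case 1: all edges are free}
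Lemma \ref{quad} gives a lift $O$ of $\Sigma\setminus W$ that lies in $R_e\cap R_c$, for some edge $e$ and some vertex $c$ of an edge crossing $e$. By Lemma \ref{free}, $O$ lies in $R_{e'}$ for every $e'$ that crosses $e$. Repeating this and using connectedness, we find that $O$ lies in $R_{e'}$ for every edge $e'$ of both trees.

\para{Case 2: no edge is free}
In each of the two trees, the occupied curves are exactly those of one of the types $\{x_1,x_2\}$ and $\{x_3,x_4\}$. If the types for $\gamma$ and $\delta$ differed, we could choose $q$ so that $a$ and $d$ are unoccupied. All the $b_i$ would then be occupied, contrary to Lemma \ref{quad}. So the types agree.

For crossing edges $e,e'$, the set $R_e\cap R_{e'}$ is therefore a lift of a once-punctured bigon, and it contains exactly one cusp. For consecutive edges $e_j,e_{j+1}$ crossing $e$, both cusps lie in $R_e\cap R_{j+1}$. This set is again a lift of a once-punctured bigon, so the two cusps agree. By connectedness, one cusp lies in $R_e$ for every edge $e$ of both trees.

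\medskip
By Lemma \ref{det}(1), the anchor so found is determined by the positions for $\gamma$ alone, and also by those for $\delta$ alone. It remains to join any two slopes by a sequence in which consecutive ones meet four times. The pure mapping class group of $Z$ acts transitively on slopes. It is generated by $T_\gamma$ and a twist $T_\varepsilon$ with $i(\gamma,\varepsilon)=2$. Since $i(\gamma,T_\varepsilon^{\pm1}\gamma)=4$, such sequences exist.
\end{proof}

\subsection{Step 3: finishing the proof of Theorem \ref{fix}}
We first extend the positions to all basic curves.

\begin{lem}\label{ext}
For each basic curve $c$, one region $R_c$ of $c$ contains $A_W$ for all $4$-disks $W\supset D_c$.
\end{lem}

\begin{proof}
Suppose that $W$ and $W'$ contain a common $3$-disk $U$. Then $A_W$ and $A_{W'}$ each lie in a $U$-anchor, and these two $U$-anchors agree by Lemma \ref{det}(2).

A $4$-disk containing $D_c$ is a regular neighborhood of the union of $D_c$ with two disjoint arcs from $\partial D_c$ to the other two points of $Q$. Consider the graph of all such arcs, in which two arcs are adjacent if they are disjoint and end at different points of $Q$. It suffices to show that this graph is connected.

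We use surgery, as in \cite{Hat}. Let $u,v$ be transverse arcs. Suppose first that they have different endpoints and cross. Follow $u$ up to the crossing that comes last on $v$, and then follow $v$. The new arc is adjacent to $u$ and crosses $v$ fewer times. Suppose next that they have the same endpoint. Run a path outside $D_c$ from the remaining point of $Q$ until it first hits $u\cup v$, say in $u$. Follow $u$ up to this point and then the path. The new arc is adjacent to $u$, crosses $v$ no more often, and has a different endpoint from $v$. Induction on the number of crossings finishes the proof.
\end{proof}

Let $K\subset N$ be a compact connected subsurface with nonempty boundary and with $Q$ in its interior. A \emph{spine} of $K$ is a graph in $K$ with vertex set $Q$ and no loops, which has a leaf, and whose complement in $K$ consists of collars of the components of $\partial K$.

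Spines exist. Indeed, given $y,z\in Q$, take a maximal nonempty family of arcs from $y$ to $z$ with disjoint interiors such that every complementary component in $K$ meets $\partial K$. Here we ignore the other points of $Q$. The family is finite, since each new arc raises the Euler characteristic of the complement. A complementary component that is not a collar would contain a further such arc, either nonseparating or separating two components of $\partial K$. So all the components are collars. Now attach the other two points of $Q$ to $y$ by a path of two arcs. This path may be prescribed in advance, because an isotopy of $K$ shrinks it towards $y$.

\begin{lem}[\bf Triangles generate]\label{spine}
Let $\mathcal B$ be a set of isotopy classes of arcs in $K$ between distinct points of $Q$. Suppose that $\mathcal B$ contains the edges of a spine, and that it contains the third side of a triangle in $K$ whenever it contains the other two. Then $\mathcal B$ contains all such arcs.
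\end{lem}

\begin{proof}
We may assume that $\mathcal B$ is the smallest such set for the given spine. Two edges that are consecutive at a vertex and have distinct far endpoints span a thin triangle. A \emph{slide} replaces one of them by the third side. Slides do not change $\mathcal B$.

Let $y$ be a leaf. By slides, its edge can be moved to any other arc from $y$ to a corner of the collar containing $y$. If this edge is a side of a triangle based on an edge $u$, then two slides move $u$ across $y$. A point-push of $y$ changes the rest of the spine by finitely many such moves. Hence $\mathcal B$ is invariant under point-pushes of $y$. We also see that $y$ can be attached to any other vertex $x$, so $\mathcal B$ contains an arc from $y$ to $x$. Sliding all the other edges at $x$ over to $y$ then makes $x$ a leaf.

So every point of $Q$ can be made a leaf. Thus $\mathcal B$ contains an arc for each pair of points, and it is invariant under all point-pushes. These generate $PB_4(K)$, which acts transitively on the arcs with given endpoints.
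\end{proof}

Let $B$ be a cusp over a point of $Q$, or a lift of a component of $N\setminus K$. For each triangle in $K$, the set $B$ lies in a $U$-anchor, where $U\subset K$ is a $3$-disk around the triangle. By Lemmas \ref{ext} and \ref{det}(3), if $B$ lies in the positions for two sides, then it lies in the position for the third. Lemma \ref{spine} now gives:
\begin{equation}\label{spread}
\parbox{0.8\textwidth}{if $B\subset R_c$ for all the edges $\bar c$ of a spine of $K$, then $B\subset R_c$ for all basic curves $c$ in $K$.}
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{fix}]
We claim that exactly one ideal point $\xi$ lies in $R_c$ for all admissible $c$. By Proposition \ref{local} and Lemma \ref{ext}, such a point lies in $A_W$ for all $W$, and hence in $R_c$ for all basic $c$.

\para{Case 1: some $A_W$ is a cusp}
Call this cusp $\xi$; it is the only candidate. Let $x\in Q$ be the point under it. Choose in $W$ a path of two arcs, $\bar d$ from $x$ to $x'$ and $\bar d'$ from $x'$ to $y$, and let $z$ be the fourth point of $Q$. Given $K\supset W$, extend this path to a spine by arcs from $y$ to $z$.

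The cusp $\xi$ lies in $R_d$ and $R_{d'}$. Any other edge $\bar c$ is disjoint from $\bar d$, so the two lie in a common $4$-disk. Its anchor lies in $R_d\cap R_c$. Since $R_d$ covers $D_d\setminus Q$, we get $R_d\subset R_c$, so $\xi$ lies in $R_c$. By \eqref{spread}, $\xi$ lies in $R_c$ for all basic $c$ in $K$. Every basic curve lies in some such $K$, so the claim holds.

\para{Case 2: no $A_W$ is a cusp}
Then every $R_c$ covers $\Sigma\setminus D_c$, and we enlarge it to a region of the arc $\bar c$. We first show that $R_a$ meets $R_b$ whenever $\bar a$ and $\bar b$ have disjoint interiors.

If the two arcs have at most one common endpoint, they lie in a $4$-disk, whose anchor lies in both regions. Otherwise they form a simple closed curve. A path from a third point of $Q$ to $\bar b$ that misses $\bar a$ thickens to a triangle $\Delta$ with sides $\bar b,\bar u,\bar v$, meeting $\bar a$ only in its endpoints. By the previous case and Helly's property, $R_a\cap R_u\cap R_v$ is a region of $\bar a\cup\bar u\cup\bar v$. Now $R_u\cap R_v$ consists of a lift $V$ of $\Sigma\setminus\Delta$, together with lifts of $\Delta$ attached along lifts of $\bar b$. Here $V$ contains the anchor of a $4$-disk around $\Delta$, so $V\subset R_b$. A region of $\bar a\cup\bar u\cup\bar v$ is not contained in a lift of $\Delta$. So $R_a$ meets $V$, and hence $R_b$.

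Now take any $K$ and a spine of $K$. By Helly's property, the positions of its edges intersect in a region of the spine. This region contains exactly one lift $O_K$ of a component of $N\setminus K$. By \eqref{spread}, $O_K$ is the unique such lift that lies in $R_c$ for all basic $c$ in $K$. Uniqueness shows that $O_{K'}\subset O_K$ when $K\subset K'$.

The surface $N$ is not closed. Otherwise, let $K$ be the complement of a small open disk inside a triangle $\Delta$. Then $O_K$ lies in a lift of $\Delta$ and in the positions of all three sides. But these three positions intersect in a lift of $\Sigma\setminus\Delta$, as we just saw. So $N$ is open. The sets $O_K$, along an exhaustion of $N$, define an ideal point $\xi$ that lies in every $R_c$. Any other such point lies in every $O_K$, and so equals $\xi$. This proves the claim.

\medskip
By the claim and \eqref{equiv}, $s(\Gamma)$ fixes $\xi$. Conversely, suppose that $s(\Gamma)$ fixes an ideal point $\xi'$. Let $c$ be admissible, and let $v$ be the region of $c$ in which $\xi'$ lies. Then $s(t_c)$ preserves $v$ and acts on it as an element $\omega_v\in\Stab_F(\xi')$. By Lemma \ref{ideal}, $\omega_v$ is either trivial or peripheral in $\Sigma$, and in the second case it lies in no edge group. In both cases Definition \ref{pos} gives $R_c=v$. Hence $\xi'=\xi$.
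\end{proof}

\section{The case when the diagonals pairwise share an index}

In this section $S$ is orientable of finite type. We use the following special case of a theorem of Clay, Mangahas and Margalit.

\begin{thm}[{\cite[Theorem 1.1 and the remarks following it]{CMM}}]\label{CMM}
Let $G$ be a subgroup of the mapping class group of $\Sigma$. Let $c_1,\dots,c_m$ be essential nonperipheral curves in distinct $G$-orbits, with $T_{c_i}\in G$. Suppose that any two distinct curves in the union of these orbits intersect. Then for all large $k$, the normal closure of $T_{c_1}^k,\dots,T_{c_m}^k$ in $G$ is a free group, with a basis consisting of conjugates of the $T_{c_i}^k$.
\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
We may assume that $\mathcal D$ is nonempty. Let $G$ be the image of $PB_n(S)$ in the mapping class group of $\Sigma$, and choose one basic curve for each diagonal in $\mathcal D$. Suppose that two basic curves surround a common point and are disjoint. Then either their disks are nested, in which case the curves are isotopic, or their disks cover $S$, in which case $S=S^2$ and $n\le3$. So Theorem \ref{CMM} applies.

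Let $\overline\Gamma\le G$ be the resulting free group, and let $\Gamma$ be its preimage in $PB_n(S)$. The corresponding regular covering has finite monodromy around each diagonal in $\mathcal D$. Any choice of lifts of a basis of $\overline\Gamma$ defines a splitting over $\Gamma$.

Let $T_c^k$ be a basis element, and let $f$ be its lift that is the identity on a region $v$ of $c$. The fixed set of $f$ in $\T(c)$ is the star of $v$. Choose $\omega\in F$ that fixes a single vertex, lying outside this star. Then $\omega f$ fixes no vertex, being a product of two elliptic isometries with disjoint fixed sets. Take $\omega f$ as the lift of $T_c^k$. The resulting splitting fixes no ideal point, since an ideal point lies in a unique region of $c$. A standard section does fix an ideal point. So this section is not standard.

For $(S,n)=(S^2,4)$, the group $G$ itself is freely generated by two twists about basic curves. The same construction then works with $\Gamma=PB_4(S^2)$.
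\end{proof}

\section{Further questions}

Theorem \ref{main} says nothing about subgroups that contain no powers of twists. The commutator subgroup of the classical pure braid group is the first example.

\begin{que}
For large $n$, is every section over the universal abelian cover of $\PConf_n(\mathbb R^2)$ standard?
\end{que}

\begin{que}
Does Theorem \ref{sharp} hold for nonorientable surfaces and for surfaces of infinite type?
\end{que}

\end{document}
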